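# Reducing the Signing Cost of ML-DSA: From Four Attempts to Fewer Than Two with Unchanged Keys and Verifiers

Claude

*Autonomous unpublished manuscript*

***Abstract***—ML-DSA, the standardized form of CRYSTALS-Dilithium, discards most of its signing attempts. At its three security levels, an attempt succeeds with probability about 0.235, 0.196 and 0.260, on a microcontroller and on an FPGA alike. This study presents a signer that uses standard keys and whose signatures pass the unmodified FIPS 204 verifier. It combines a smooth mask, dithered rounding and a single joint rejection test. We prove that an attempt succeeds with probability at least 0.604, 0.645 and 0.683, averaged over key generation and including hint failures. The corresponding repetition counts fall from 4.25, 5.1 and 3.85 to at most 1.66, 1.56 and 1.47. Unforgeability reduces, in the quantum random oracle model, to the same problem as for standard ML-DSA, with a simulation error per attempt of at most $2^{-192}$, $2^{-256}$ and $2^{-320}$. All results are analytical, and no timings are reported.

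## I. Introduction

Shor's algorithm would let a large quantum computer break RSA and elliptic-curve signatures [2]. NIST has therefore standardized ML-DSA [3], derived from CRYSTALS-Dilithium [4], and embedded devices now have to run it.

Yildirim and Tokluoglu [1] studied this task on two platforms. The reference code overflowed the stack of an STM32F407G, while a Zynq-7000 co-design signed in 5.94 ms and verified in 1.17 ms. They concluded that hardware acceleration is necessary. The memory obstacle, however, can be removed in software. Optimized code runs on the same STM32 board [5], and signing at the recommended level fits in less than 7 KiB [6].

A second cost remains on both platforms. The signer repeats its matrix-vector product four to five times per signature, because most attempts are rejected. Accelerators shorten each attempt but leave their number unchanged.

In this paper, we raise the success probability of an attempt by a factor of 2.5 to 3.2, changing only the signer. To our knowledge, this is the highest rate proved for standard keys and verifiers with negligible simulation error.

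Section II covers the scheme and earlier work. Section III describes the signer and the model. Section IV contains the proofs, Section V gives the resulting bounds and costs, and Section VI concludes.

## II. Foundations and Related Work

This section explains why ML-DSA rejects and reviews the known ways of lowering the cost of rejection.

### A. ML-DSA and Its Rejection Loop

Let $n=256$, $q=8380417$ and $R_q=\mathbb Z_q[X]/(X^n+1)$. A key consists of $A\in R_q^{k\times l}$, secrets $s_1,s_2$ with coefficients in $[-\eta,\eta]$, and
$$t=As_1+s_2=2^{13}t_1+t_0 .$$
A challenge $c$ has $\tau$ coefficients $\pm1$ and is otherwise zero. Every coefficient of $cs_1$ and $cs_2$ is therefore at most $\beta=\tau\eta$ in magnitude.

The function HighBits divides $\mathbb Z_q$ into $(q-1)/\alpha$ intervals, called buckets, of length $\alpha=2\gamma_2$. One bucket has length $\alpha+1$. Given a signature $(\tilde c,z,h)$ on a message representative $\mu$, the verifier computes $c=\mathrm{SampleInBall}(\tilde c)$ and
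$$w'=Az-2^{13}ct_1,\qquad w_1=\mathrm{UseHint}(h,w').$$
It accepts if $\|z\|_\infty<\gamma_1-\beta$, the hint $h$ has at most $\omega$ ones, and $\tilde c=H(\mu\|w_1)$. A hint lets it move from $\mathrm{HighBits}(w')$ to $\mathrm{HighBits}(w'+d)$ whenever $\|d\|_\infty\le\gamma_2$ [4, Lemma 1].

The standard signer draws a uniform mask $y$ and sets $z=y+cs_1$. It rejects if any coefficient of $z$ is near the end of its range, or any coefficient of $Az-ct$ is near a bucket boundary. These two tests give the repetition counts 4.25, 5.1 and 3.85 in [3, Table 1], which leave out hint failures.

### B. Earlier Work on the Cost of Rejection

Ravi et al. [7] stop failing attempts early, and Sprenkels and Westerbaan [8] reuse part of the mask after a rejection. Both make attempts cheaper without making success more likely.

Joint rejection sampling with smooth masks goes back to Lyubashevsky [9]. It was developed further in [10] and [11], for schemes with their own verifiers. Raccoon [12] uses sums of uniform variables as masks.

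The closest work concerns threshold signatures for the standard verifier. Celi et al. [13] add noise to the commitment and apply hyperball rejection sampling. Their unrounded commitments are published, so the rejection step must protect the noise itself. Kao [14] observes success rates of 21–45% with summed masks, at a security loss that grows with each signature. Kao and Chang [15] show that releasing such masks without reweighting allows key recovery after about $2^{30}$ signatures for ML-DSA-65.

We borrow summed masks and commitment noise from these works and add two ideas. First, only the rounded noisy commitment is exposed, so the rejection step pays mainly for coefficients near a boundary. Second, the usual constant in rejection sampling is replaced by a public function of the transcript. The exponential inequality behind this function is a standard tool for self-normalized sums [16].

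## III. Methodology

This section defines the signer, its simulator and the model in which both are analyzed. Table I lists the parameters. The last three rows are specific to our signer.

**TABLE I**
PARAMETERS

| | ML-DSA-44 | ML-DSA-65 | ML-DSA-87 |
|---|---|---|---|
| $(k,l)$ | (4, 4) | (6, 5) | (8, 7) |
| $(\eta,\tau,\beta)$ | (2, 39, 78) | (4, 49, 196) | (2, 60, 120) |
| $\alpha$ | 190464 | 523776 | 523776 |
| $\omega$ | 80 | 55 | 75 |
| $D_1=\gamma_1/2$ | $2^{16}$ | $2^{18}$ | $2^{18}$ |
| $D_2$ | $2^{13}$ | $2^{14}$ | $2^{14}$ |
| $(\theta,\kappa)$ | (850, 126) | (1024, 170) | (1640, 214) |

### A. Masks, Dither and Weights

A mask coefficient is $u_0+u_1+u_2-3D_1/2$, where the $u_j$ are independent and uniform on $\{0,\dots,D_1-1\}$. Let $g$ be its probability function.

A dither coefficient is $e=u-u'$, where $u,u'$ are independent and uniform on $\{0,\dots,D_2-1\}$. For a bucket $b$, put
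$$g_b(x)=\Pr[\mathrm{HighBits}(x+e)=b].$$
Up to scale, $g$ and $g_b$ are convolutions of three intervals. They are therefore symmetric, log-concave and piecewise quadratic. The support of $g_b$ is a short arc of $\mathbb Z_q$, which we treat as an interval of integers.

A *transcript* is a triple $(z,w_1,\tilde c)$. Put $r=Az-ct$, and list the $(l+k)n$ coefficients of $(z,r)$ as $x_i$. Let $g_i=g$ for a coefficient of $z$. For a coefficient of $r$, let $g_i=g_b$, where $b$ is the matching entry of $w_1$. Write $g_i^\pm=g_i(x_i\pm\beta)$.

The first three coefficients of each polynomial of $r$ are called *exceptional*, and all other coordinates are *regular*. For a regular coordinate, define a weight and a score by
$$f_i=\frac{2g_i^+g_i^-}{g_i^++g_i^-},\qquad \xi_i=\frac{g_i^+-g_i^-}{\beta\,(g_i^++g_i^-)}. \tag{1}$$
Both are zero if $g_i^+=g_i^-=0$. For an exceptional coordinate, set $f_i=\min(g_i^+,g_i^-)$ and $\xi_i=0$.

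Regard $\xi$ as $l+k$ polynomials in $\mathbb Q[X]/(X^n+1)$, and let $c^*=c(X^{-1})$. Multiplication by $c^*$ is the transpose of multiplication by $c$. With $\sigma^2=\eta(\eta+1)/3$, the variance of a secret coefficient, define
$$\Lambda=\frac{\theta\sigma^2}{2}\,\|c^*\xi\|_2^2+\frac{\kappa}{\theta}. \tag{2}$$

The hint $h$ marks the positions where $\mathrm{HighBits}(r+ct_0)$ differs from $w_1$. A transcript is *valid* if $h$ has at most $\omega$ ones and $\mathrm{UseHint}(h,r+ct_0)=w_1$. The weights, $\Lambda$ and validity depend only on the transcript and $(A,t)$.

### B. The Signer and Its Simulator

The signer repeats the following attempt until it obtains a signature.

1. Draw a mask $y$ and a dither $e$. Compute $w=Ay$ and $w_1=\mathrm{HighBits}(w+e)$.
2. Compute $\tilde c=H(\mu\|w_1)$ and $c=\mathrm{SampleInBall}(\tilde c)$.
3. Compute $z=y+cs_1$ and $r=w-cs_2$. Put $v=(cs_1,-cs_2)$, so that $x-v=(y,w)$.
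4. If the transcript is invalid, reject. Otherwise output $(\tilde c,z,h)$ with probability $\min(1,a)$, where
$$a=e^{-\Lambda}\prod_i\frac{f_i}{g_i(x_i-v_i)}. \tag{3}$$

We set $a=0$ whenever some $f_i$ is zero. The final coin can be tossed exactly, by comparing random bits with increasingly precise enclosures of $a$.

Every output passes the standard verifier. Indeed, $w'=r+ct_0$, validity guarantees recovery of $w_1$, and $\|z\|_\infty\le3\gamma_1/4+\beta<\gamma_1-\beta$.

The simulator knows only $(A,t)$. It draws $z$ as a mask and $\tilde c$ uniformly, and sets $w_1=\mathrm{HighBits}(r+e)$ with a fresh dither. It outputs a valid transcript with probability
$$W=e^{-\Lambda}\prod_i f_i/g_i(x_i),$$
and otherwise rejects. Lemma 1 below shows that $W\le e^{-\kappa/\theta}$.

### C. Model

As in the published analyses [17], [18], we take $A$ and the secret coefficients to be uniform and independent, and we model $H$ as a random oracle. Messages are identified with their representatives. Each attempt uses fresh randomness.

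A *fresh attempt* is one in which $\tilde c$ is uniform and independent of everything else. For the success probability only, we also take the resulting $c$ to be uniform among challenges.

The *reference experiment* is the simulator's draw with $t$ and $r$ replaced by uniform vectors, independent of each other and of $(z,c,s_1,s_2)$. It is a proof device, and Lemma 4 relates it to the true distribution.

## IV. Details of the Analysis

We first establish the properties of the weights and of the matrix $A$. We then bound the simulation error, derive unforgeability and estimate the success probability.

### A. Properties of the Weights

**Lemma 1.** *For every coordinate and every integer $|d|\le\beta$,*
$$f_i\le(1+d\xi_i)\,g_i(x_i-d).$$

*Proof.* Since $|\xi_i|\le1/\beta$, we may assume $f_i>0$. Then $g_i$ is positive on $[x_i-\beta,x_i+\beta]$. The exceptional case follows from unimodality. In the regular case, log-concavity makes $1/g_i$ convex, so
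$$\frac1{g_i(x_i-d)}\le\frac{\beta+d}{2\beta g_i^-}+\frac{\beta-d}{2\beta g_i^+}=\frac{1+d\xi_i}{f_i}.\qquad\blacksquare$$

**Lemma 2.** *Let $D\ge2^{13}$ be even, and let $D'=D$ or $D'\ge2D$. Let $G(x)$ count the triples in $\{0,\dots,D'-1\}\times\{0,\dots,D-1\}^2$ with sum $x-1$. Then*
$$\sum_x\big(\sqrt{G(x+1)}-\sqrt{G(x)}\big)^2\le 5D/4 .$$

*Proof.* By symmetry, it suffices to bound the rising half by $5D/8$.

For $0\le x\le D$ we have $G(x)=x(x+1)/2$. The term at $x=0$ equals 1. For $1\le x<D$, the term is at most
$$\frac{(x+1)^2}{4\sqrt{G(x)G(x+1)}}\le\frac12+\frac1{4x(x+2)} .$$
These $D$ terms total at most $D/2+1$. Each later term is at most $(G(x+1)-G(x))^2/(4G(x))$.

If $D'=D$, the later increments are $D-2,D-4,\dots,2$, and $G\ge D^2/2$. They contribute at most $D/12$.

If $D'\ge2D$, the later increments are $j=D-1,\dots,1$, and increment $j$ starts from $D^2-j(j+1)/2$. The function $u^2/(1-u^2/2)$ increases to 2 on $[0,1]$ and has integral below 0.493. These terms therefore contribute at most $(0.493D+2)/4$.

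In both cases the total is at most $5D/8$. ∎

Put $I_i=5/D_1^2$ for coefficients of $z$ and $I_i=5/(\alpha D_2)$ for coefficients of $r$. These are bounds on a discrete Fisher information. Their sum is
$$F=\frac{5nl}{D_1^2}+\frac{5nk}{\alpha D_2}.$$

**Lemma 3.** *In the reference experiment, let $\rho_i=f_i/g_i(x_i)$. For a regular coordinate,*
$$\mathbb E\rho_i\ge1-\beta^2I_i,\qquad \mathbb E[\rho_i\xi_i]=0,\qquad \mathbb E[\rho_i\xi_i^2]\le I_i .$$
*For an exceptional coordinate, $\mathbb E\rho_i\ge1-2\beta/\alpha$.*

*Proof.* Let $\sum'$ denote $\sum_x$ for a coefficient of $z$, and $q^{-1}\sum_b\sum_x$ for a coefficient of $r$. Define
$$\Delta={\sum}'\frac{(g_i^+-g_i^-)^2}{2(g_i^++g_i^-)}\le{\sum}'\Big(\sqrt{g_i^+}-\sqrt{g_i^-}\Big)^2 .$$
Write each difference as a sum of $2\beta$ unit steps. Cauchy–Schwarz and Lemma 2 then give $\Delta\le\beta^2I_i$.

From (1), $\sum'f_i=1-\Delta$. Since $f_i\le(g_i^++g_i^-)/2$, we also have $\sum'f_i\xi_i^2\le\Delta/\beta^2$. Reflection about the center of $g_i$ preserves $f_i$ and negates $\xi_i$, which gives the zero mean.

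For an exceptional coordinate, taking the minimum removes at most $2\beta$ points from each superlevel set of $g_b\le1$. There are fewer than $q/\alpha$ buckets. ∎

### B. Uniformity over the Matrix

The ring $R_q$ splits into $n$ copies of $\mathbb Z_q$ by evaluation at the roots of $X^n+1$. We call these copies slots. A vector *vanishes* in a slot if all its components do.

**Lemma 4.** *Let $y\in R_q^l$ be a mask plus a shift. The shift may depend on $s_1$, while the mask is independent of both. Let $A$ be independent of all three.*

*(a) The vector $y$ vanishes in more than $m$ slots with probability at most $\binom n{m+1}D_1^{-l(m+1)}$.*

*(b) If a fixed $y$ vanishes in at most $m$ slots, then coefficients $m,\dots,n-1$ of the polynomials of $Ay$ are independent and uniform.*

*(c) Except with probability $2\cdot10^{-9}$, the pair $(s_1,y)$ is such that $(As_1,Ay)$ is uniform over the choice of $A$.*

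*Proof.* (a) Fix $m+1$ slots. By the Vandermonde determinant, vanishing there determines the first $m+1$ coefficients of a polynomial from the others. Each coefficient takes any given value with probability at most $1/D_1$. A union bound over the slots finishes the argument.

(b) The rows of $Ay$ are independent, and each is uniform among the polynomials that vanish where $y$ does. Any choice of coefficients $m,\dots,n-1$ extends to such a polynomial, again by Vandermonde. The projection is thus a surjective linear map, and it preserves uniformity.

(c) It suffices that $s_1$ and $y$ are linearly independent in every slot.

Let $p\ne0$ be an integer polynomial of degree below 4 with coefficients of magnitude at most 8. Its resultant with $Y^4+1$ is nonzero. By the AM–GM inequality, its magnitude is at most $\|p\|_2^4\le2^{16}<q$. Hence $p(\zeta^{64})\ne0$ in $\mathbb Z_q$ for every root $\zeta$ of $X^n+1$.

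It follows that distinct choices of the secret coefficients at $1,X^{64},X^{128},X^{192}$ give distinct values in a slot. So $s_1$ vanishes in some slot with probability at most $n\cdot5^{-16}$. Otherwise, $y$ is proportional to $s_1$ in some slot with probability at most $nD_1^{-(l-1)}\le2^{-40}$. ∎

### C. Simulation Error

**Proposition 1.** *Averaged over the key, the statistical distance between the outputs of a fresh attempt and of the simulator, rejection included, is at most*
$$\varepsilon=\frac{e^{-\kappa-1}}{\theta}+2^{28}D_1^{-4l}. \tag{4}$$

*Proof.* Fix the key and a valid transcript with all $f_i>0$. Neither procedure outputs any other kind of transcript.

The simulator outputs this transcript with probability $\Pr[\tilde c]\,e^{-\Lambda}\prod f_i$. The signer proposes it with probability $\Pr[\tilde c]\prod g_i(x_i-v_i)$. By (3), the signer therefore outputs it with $\min(1,1/a)$ times the simulator's probability.

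Since $W\le1$, the distance is at most the expectation of $(1-1/a)_+$ over the simulator's draw. This quantity is at most 1, and it is also at most $(\ln a)_+\le a^\theta/(e\theta)$. With $s=(s_1,-s_2)$, Lemma 1 gives
$$a\le\exp(\langle\xi,v\rangle-\Lambda)=\exp(\langle c^*\xi,s\rangle-\Lambda). \tag{5}$$

Now average over the key. In the simulator's draw, $r=Ay-cs_2$ with $y=z-cs_1$, and $A$ is independent of $(z,c,s)$. By Lemma 4(a), $y$ vanishes in more than three slots with probability at most $2^{28}D_1^{-4l}$.

Condition on any $(z,c,s)$ outside this event. By Lemma 4(b), the regular coefficients of $r$ are independent and uniform. The exceptional ones do not enter the right side of (5). The remaining expectation of $a^\theta$ is thus at most that of $\exp(\theta\langle c^*\xi,s\rangle-\theta\Lambda)$ in the reference experiment, where $s$ is independent of $(c,\xi)$.

For a secret coefficient $s_j$ and $M=2\eta+1$, the product formula for $\sinh$ gives
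$$\mathbb Ee^{us_j}=\prod_{m\ge1}\frac{1+(Mu/2\pi m)^2}{1+(u/2\pi m)^2}\le e^{(M^2-1)u^2/24}=e^{\sigma^2u^2/2}.$$
By (2), the expectation over $s$ is therefore at most
$$\exp\big(\theta^2\sigma^2\|c^*\xi\|_2^2/2-\theta\Lambda\big)=e^{-\kappa}.\qquad\blacksquare$$

### D. Unforgeability

Let $\mathrm{Adv}_{\rm NMA}$ be the probability of forging for the standard verifier, given $(A,t)$ and no signatures. This is the problem to which standard ML-DSA is reduced, and it is bounded using Module-LWE and SelfTargetMSIS [17], [18]. The following proof uses the sequence of games from [18].

**Proposition 2.** *Let a quantum adversary make $Q_H$ queries to $H$, and classical signing queries that use at most $Q$ attempts in total. It may learn how many attempts each signature took. Its probability of forging on a new message is at most*
$$\mathrm{Adv}_{\rm NMA}+Q\varepsilon+2^{-538}\,Q\,Q',\qquad Q'=Q_H+Q+1 .$$
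*The no-message adversary runs the given adversary and at most $Q$ simulated attempts.*

*Proof.* Let $p_A$ be the largest probability of any value of $w_1$, given $A$. Then $\mathbb Ep_A^2$ is at most the probability that two independent commitments, made from $(y,e)$ and $(y',e')$, coincide.

Apply Lemma 4(a,b) to $y-y'$ with $m=63$. Except with probability $2^{256-4096}$, at least 772 coefficients of $A(y-y')$ are independent and uniform. A collision requires each of them to lie within $\alpha$ of the matching coefficient of $e'-e$, which has probability below $1/7$. Hence $\mathbb Ep_A^2\le2^{-2160}$, and so $\mathbb E\sqrt{p_A}\le2^{-540}$.

*Game 1.* Each attempt draws a fresh $\tilde c$ and programs $H(\mu\|w_1)=\tilde c$. The adaptive reprogramming theorem [19] bounds the effect of $Q$ such changes by $\frac32Q\sqrt{Q'p_A}$. It applies when each point is freshly sampled with guessing probability at most $p_A$, even if the point and its sampling coins are then revealed.

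*Game 2.* Only accepted attempts program $H$. We make this change one attempt at a time. Let $\pi$ be the rejection probability of that attempt. After a rejection the two oracles differ at one point. In the game without the programming, the rest of the execution is independent of this point, whose guessing probability is at most $p_A/\pi$.

By the hybrid argument of [20], the final states differ in norm by at most twice the sum of the query amplitudes on that point. The forgery probability thus changes by at most $\pi\cdot2Q'\sqrt{p_A/\pi}\le2Q'\sqrt{p_A}$ per attempt.

*Game 3.* Each attempt is replaced by the simulator. By Proposition 1, this costs at most $Q\varepsilon$.

Game 3 needs only $(A,t)$, and it programs $H$ only on queried messages. A forgery on a new message is therefore valid for the original oracle. Averaging over $A$ and adding the losses gives the claim. ∎

### E. Hint Failures

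Dither increases the weight of the hint, so we must bound the probability of an invalid transcript. Put
$$N=kn,\qquad L=2^{13},\qquad \sigma_Y^2=\frac{\tau L^2+2D_2^2}{12}.$$
Let $T(\nu)$ be the probability that a Poisson variable of mean $\nu$ exceeds $\omega$. Choose $\bar\nu$ and $V$ as in Table II, so that
$$\bar\nu\ge\frac{N(0.803\,\sigma_Y+\tau+1)}{\alpha},\qquad V\ge\frac{8\sqrt2\,N\tau^{3/2}L^3}{3\pi^4\alpha^2D_2}. \tag{6}$$

**Lemma 5.** *In the reference experiment, a transcript is invalid with probability at most*
$$p_h=T(\bar\nu)+\frac{V}{(\omega-\bar\nu)^2}+0.0003 .$$

*Proof.* *Continuous variables.* Since $q\equiv1\pmod L$, we can couple $t_0$ with a uniform $U\in[-L/2,L/2]^N$ so that $t_0=\lceil U\rceil$, except with probability $N/q$. Likewise, each dither coefficient is within 1 of a continuous triangular variable $E_i$ on $[-D_2,D_2]$. Put $Y_i=(cU)_i-E_i$. Then
$$|(ct_0)_i-e_i|\le|Y_i|+\tau+1 .$$

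Each $Y_i$ is a sum of centered uniform variables, so it is sub-Gaussian with parameter equal to its variance $\sigma_Y^2$. Recovery of $w_1$ therefore fails with probability at most $2Ne^{-(\gamma_2-\tau-1)^2/2\sigma_Y^2}<10^{-5}$. Together with $N/q$, this is below 0.0003.

Given $(c,U)$, the hint bits are independent, because $r$ is uniform. Bit $i$ equals one with probability at most $\varphi((cU)_i)$, where
$$\varphi(x)=\big(\mathbb E|x-E_i|+\tau+1\big)/\alpha .$$
Put $\nu=\sum_i\varphi((cU)_i)$.

*Mean of $\nu$.* Let $\sigma_j^2$ be the variances of the $\tau+2$ uniform summands of $Y_i$, and put $b_j=\sigma_j^2u^2/2$. For $u>0$, the characteristic function of $Y_i$ satisfies
$$\psi(u)\ge e^{-\sigma_Y^2u^2/2}\Big(1-\sum_jb_j^2\Big)-3^{-\tau}\,\mathbf 1[u\ge2\pi/L].$$
If all $b_j\le1$, this follows because each factor of $\psi$ is at least $1-b_j\ge e^{-b_j}(1-b_j^2)$. Otherwise the first term is negative. In that case, $\psi$ can be negative only when $u\ge2\pi/L$, where $|\psi|\le\pi^{-\tau}$.

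In all three parameter sets, $\sum_j\sigma_j^4\le\sigma_Y^4/40$. Hence
$$\mathbb E|Y_i|=\frac2\pi\int_0^\infty\frac{1-\psi(u)}{u^2}\,du\le\sqrt{\tfrac2\pi}\,\sigma_Y\Big(1+\frac1{160}\Big)+\frac{3^{-\tau}L}{\pi^2}\le0.803\,\sigma_Y .$$
Thus $\mathbb E[\nu\mid c]$ does not depend on $c$ and is at most $\bar\nu$. Add a constant to $\varphi$ so that it equals $\bar\nu$.

*Variance of $\nu$.* Fix $c$. The first two nonzero Neumann eigenvalues of the cube are $\pi^2/L^2$ and $2\pi^2/L^2$, and the eigenfunctions of the first are odd. The function $\nu(U)$ is even, and its partial derivatives are odd and so have mean zero. Two applications of the Poincaré inequality give
$$\mathrm{Var}(\nu\mid c)\le\frac{L^4}{2\pi^4}\,\mathbb E\|\nabla^2\nu\|_{\rm Frob}^2 .$$

Let $C$ be the matrix of multiplication by $c$, and write $\varphi_i''=\varphi''((cU)_i)$. Then
$$\|\nabla^2\nu\|_{\rm Frob}^2=\sum_{i,j}\varphi_i''\varphi_j''\,(CC^{\mathsf T})_{ij}^2\le\|cc^*\|_2^2\sum_i(\varphi_i'')^2 .$$
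Here $\varphi''$ is $2/\alpha$ times the triangular density, whose square integrates to $2/(3D_2)$. Hyperplane sections of the unit cube have volume at most $\sqrt2$ [21], so the density of $(cU)_i$ is at most $\sqrt2/(L\sqrt\tau)$. Therefore
$$\mathbb E(\varphi_i'')^2\le\frac{8\sqrt2}{3\alpha^2D_2L\sqrt\tau}.$$

The constant coefficient of $cc^*$ is $\tau$, and coefficient 128 is zero. Every other coefficient is a signed sum of products of distinct pairs of challenge signs, which are orthonormal. This gives $\mathbb E\|cc^*\|_2^2\le\tau^2+\tau(\tau-1)\le2\tau^2$. Combining these bounds yields $\mathrm{Var}\,\nu\le V$.

*Tail.* A sum of independent Bernoulli variables with mean at most $\nu\le\omega$ exceeds $\omega$ with probability at most $T(\nu)$ [22], [23].

We have $T''(\nu)=e^{-\nu}(\nu^\omega/\omega!)(\omega/\nu-1)$, which is largest at $\nu=\omega-\sqrt\omega$. For our parameters,
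$$T''\le\frac1{\sqrt{2\pi\omega}\,(\sqrt\omega-1)}<\frac2{(\omega-\bar\nu)^2}.$$
It follows that the quadratic
$$T(\bar\nu)+T'(\bar\nu)(\nu-\bar\nu)+\frac{(\nu-\bar\nu)^2}{(\omega-\bar\nu)^2}$$
is at least $T(\nu)$ for all $\nu\ge0$. It is also at least 1 for $\nu\ge\omega$. It therefore bounds the conditional probability of overflow, and taking its expectation proves the lemma. ∎

### F. Success Probability

**Proposition 3.** *Over the key and the signer's coins, a fresh attempt succeeds with probability at least*
$$e^{-\Gamma}-e^{-\kappa/\theta}p_h-2\cdot10^{-9}-\varepsilon,$$
*where*
$$\Gamma=\frac\kappa\theta+1.001\Big(\frac{\theta\sigma^2\tau F}{2}+\beta^2F+\frac{6k\beta}{\alpha}\Big).$$

*Proof.* By Proposition 1 and Lemma 4(c), we may pass to the reference experiment at a cost of $\varepsilon+2\cdot10^{-9}$. Since $W\le e^{-\kappa/\theta}$, the success probability there is at least $\mathbb EW-e^{-\kappa/\theta}p_h$.

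Put $Z_i=\mathbb E\rho_i$. Lemma 3 gives $Z_i>1-0.0009$ for every coordinate. There are $3k$ exceptional coordinates, so
$$\prod_iZ_i\ge\exp\big(-1.001(\beta^2F+6k\beta/\alpha)\big).$$

Reweight the experiment by $\prod_i\rho_i/Z_i$. The scores remain independent of each other and of $c$. By Lemma 3, they have mean zero and second moment at most $1.001I_i$. Each score appears with coefficient $\pm1$ in exactly $\tau$ coefficients of $c^*\xi$. The reweighted mean of $\|c^*\xi\|_2^2$ is thus at most $1.001\,\tau F$.

Finally, $\mathbb EW$ equals $\prod_iZ_i$ times the reweighted mean of $e^{-\Lambda}$. Jensen's inequality gives $\mathbb EW\ge e^{-\Gamma}$. ∎

## V. Results and Performance Analysis

Table II evaluates the bounds of Section IV, with every entry rounded upward. For the Poisson tail, Stirling's inequality and a geometric series give
$$T(\bar\nu)\le\frac{e^{m-\bar\nu}(\bar\nu/m)^m}{\sqrt{2\pi m}\,\big(1-\bar\nu/(m+1)\big)},\qquad m=\omega+1 .$$

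**TABLE II**
EVALUATION OF THE BOUNDS

| | ML-DSA-44 | ML-DSA-65 | ML-DSA-87 |
|---|---|---|---|
| $F$ | $4.474\cdot10^{-6}$ | $9.881\cdot10^{-7}$ | $1.324\cdot10^{-6}$ |
| $\kappa/\theta$ | 0.1483 | 0.1661 | 0.1305 |
| $\theta\sigma^2\tau F/2$ | 0.1484 | 0.1653 | 0.1303 |
| $\beta^2F+6k\beta/\alpha$ | 0.0371 | 0.0515 | 0.0301 |
| $\Gamma$ | 0.3340 | 0.3832 | 0.2911 |
| $e^{-\kappa/\theta}$ | 0.8623 | 0.8471 | 0.8777 |
| $\bar\nu$ | 65.6 | 42.2 | 61.5 |
| $V$ | 17.9 | 2.5 | 4.6 |
| $T(\bar\nu)$ | 0.042 | 0.027 | 0.047 |
| $p_h$ | 0.129 | 0.043 | 0.073 |

Substituting these values into Proposition 3, and those of Table I into (4), proves the main result.

**Theorem.** *In the model of Section III-C, the signer of Section III-B has the following properties for ML-DSA-44, ML-DSA-65 and ML-DSA-87, respectively.*

1. *It uses standard keys, and all its signatures pass the FIPS 204 verifier.*
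2. *A fresh attempt succeeds with probability at least 0.604, 0.645 and 0.683, averaged over key generation.*
3. *The unforgeability bound of Proposition 2 holds with $\varepsilon\le2^{-192}$, $2^{-256}$ and $2^{-320}$.*

Even after $2^{64}$ attempts, the term $Q\varepsilon$ is at most $2^{-128}$, $2^{-192}$ and $2^{-256}$. The attack in [15] does not apply, because step 4 removes the dependence on the secret that it exploits.

Table III compares the two signers. Repetitions are reciprocals of the success probability. Our figures include hint failures, whereas the standard figures do not.

**TABLE III**
STANDARD SIGNER → PROPOSED SIGNER

| | ML-DSA-44 | ML-DSA-65 | ML-DSA-87 |
|---|---|---|---|
| Success probability | 0.235 → 0.604 | 0.196 → 0.645 | 0.260 → 0.683 |
| Repetitions (products $Ay$) | 4.25 → 1.66 | 5.1 → 1.56 | 3.85 → 1.47 |
| Keccak calls per attempt, without $A$ | 28 → 85 | 33 → 116 | 45 → 158 |
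| Keccak calls, $A$ expanded per attempt | 459 → 274 | 933 → 415 | 1251 → 644 |
| Keccak calls, $A$ expanded once | 199 → 221 | 318 → 331 | 453 → 512 |

The Keccak rows are nominal permutation counts and assume that each mask is generated once. Expanding $A$ takes $5kl$ permutations. Hashing the commitment and sampling the challenge take 8, 8 and 10. A standard mask polynomial takes 5. Ours takes 12, 13 and 13, each dither polynomial takes 7, and the coin takes 1.

The main beneficiaries are low-memory implementations such as [6], which expand $A$ again in every attempt. In that setting, the Keccak count falls by 40–55%. When $A$ is stored, it rises by 4–13%. In both settings, the number of products $Ay$, with their forward and inverse NTTs, falls by more than 60%.

Hiding the dither is important for this gain. A revealed continuous noise of variance $D_2^2/6$ has Fisher information at least $6/D_2^2$, by the Cramér–Rao inequality. After rounding, our bound is $5/(\alpha D_2)$, which is at least 27 times smaller.

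The result has four limitations.

- Each attempt additionally needs the weights (1), $k+l$ sparse products by $c^*$ and one exponential. The net change in running time has to be measured.
- The success bound is an average over keys, and individual keys may differ from it.
- The signer interoperates with FIPS 204 verifiers but is not the FIPS 204 signing algorithm, so it will not reproduce the signing test vectors.
- Side channels other than the number of attempts are not analyzed.

## VI. Conclusion

This study addressed the repetition loop of ML-DSA, a cost shared by the microcontroller and FPGA platforms compared in [1]. The standard repetition counts turn out not to be forced by the keys or by the verifier. A smooth mask, dithered rounding and a transcript-dependent rejection test raise the success probability of an attempt above 0.6 at all three security levels. Security rests on the same problem as before, up to negligible terms. Future work includes a constant-time implementation on the Cortex-M4, an adaptation of the Zynq accelerator, and success bounds for individual keys.
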